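# A short proof of the $k\log\log(n/k)$ rate for isotonic piecewise constant signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Han and Zhang proved that the minimax risk for estimating a nondecreasing vector in $\mathbb R^n$ with at most $k\ge2$ pieces is of order $\sigma^2k\log\log(16n/k)$. They also proved that least squares attains this rate, in the form of an oracle inequality under weak moment assumptions. We give a short, self-contained proof under the same assumptions, including the adaptive version. After a random vector of bounded mean square norm is subtracted from the noise, its partial sums obey a deterministic iterated-logarithm bound. Summation by parts then charges each constant piece $P$ a cost of order $\log\log(16|P|)$, and Jensen's inequality gives the rate.

## 1. The theorem

For $1\le k\le n$, let $\Theta_k$ be the set of nondecreasing vectors in $\mathbb R^n$ that take at most $k$ values. We observe $X=\theta^*+Z$, where $\theta^*\in\mathbb R^n$ is arbitrary. The $Z_i$ are independent, have mean zero, and satisfy one of the two conditions of [GHZ]:

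- **(A)** $\max_i \mathbb E|Z_i/\sigma|^{2+\epsilon}\le C_1$, for a fixed $\epsilon>0$.
- **(B)** The $Z_i$ are identically distributed, and $\mathbb E\big[(Z_1^2/\sigma^2)\log(e+Z_1^2/\sigma^2)\big]\le C_1$.

Put
$$
L(t)=\log\log(16t),\qquad 
r(k)=\begin{cases}1,&k=1,\\ kL(n/k),&2\le k\le n,\end{cases}
\qquad d_k=\min_{\theta\in\Theta_k}\|\theta-\theta^*\|.
$$
Let $\hat\theta_k$ minimize $\|X-\theta\|^2$ over the closed set $\Theta_k$. Given $\tau>0$, let $\hat k$ minimize $\|X-\hat\theta_k\|^2+\tau r(k)$. Ties may be broken in any measurable way.

**Theorem.** *There is a constant $C$, depending only on $\epsilon$ and $C_1$, such that the following hold for all $1\le k\le n$.*

**(a) Oracle inequality.** *Under (A) or (B), for every $\theta^*\in\mathbb R^n$,*
$$
\big(\mathbb E\|\hat\theta_k-\theta^*\|^2\big)^{1/2}\le d_k+C\sigma\sqrt{r(k)}.
$$

**(b) Adaptation.** *Under (A) or (B), if $0<\eta<1$ and $\tau\ge C\sigma^2/\eta$, then for every $\theta^*\in\mathbb R^n$,*
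$$
(1-\eta)\,\mathbb E\|\hat\theta_{\hat k}-\theta^*\|^2\le (1+\eta)\,d_k^2+2\tau r(k).
$$

**(c) Lower bound.** *If $Z\sim \mathcal N(0,\sigma^2I_n)$, then every estimator $\tilde\theta$ satisfies*
$$
\sup_{\theta^*\in\Theta_k}\mathbb E\|\tilde\theta-\theta^*\|^2\ge \sigma^2r(k)/700.
$$

Parts (a) and (c) give Theorems 2.1 and 2.2 of [GHZ], and hence their main result: the minimax risk over $\Theta_k$ is of order $\sigma^2r(k)$. Part (b), with $\eta=1/2$ and minimized over $k$, gives their Theorem 3.1.

## 2. Previous work and what is new

**Known results.** Ordinary isotonic regression has risk $O(\sigma^2k\log(en/k))$ on $\Theta_k$ [Z, CGS, B]. Bellec and Tsybakov [BT] proved a minimax lower bound of order $\sigma^2k$. Gao, Han and Zhang [GHZ] closed the gap. Their upper bound has three main stages:

1. They prove structural properties of the knots of $\hat\theta_k$ (their Lemma 5.1).
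2. They split the error according to how the fitted knots interlace with the oracle's knots, using auxiliary midpoints to control misspecification.
3. They bound sums of maxima over data-selected scales, using two layers of truncation, a reduction to independent increments, and union bounds over sets of scales (their Lemmas 5.2 and 5.3).

For adaptation, the third stage is repeated with a random number of pieces (their Lemma 5.4).

Shen, Han and Han [SHH] extended the upper bound to shape-constrained splines of any degree, with leading constant $1+\delta$ in the oracle inequality. They combine bounds on spline coefficients with a generalized law of the iterated logarithm. Their noise is Gaussian, so their result does not cover (A) or (B). These are the only earlier proofs of the upper bound that I know.

**What is new.** The contribution is the proof, and in particular the combination of Lemmas 1 and 2 below.

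- It uses nothing about the estimator except that it minimizes its criterion.
- Its only substantial probabilistic estimate, Lemma 1, concerns one sequence of partial sums. That estimate involves neither $k$ nor the signal nor the estimator, and needs one truncation and one maximal inequality.
- There is no union bound over knots or sets of scales, and no entropy calculation. Uniformity over the fitted knots is deterministic.
- One inequality, Proposition 3, holds for all numbers of pieces at once. Misspecification and adaptation then need only algebra.

As a by-product, the unspecified constant multiplying $d_k^2$ in [GHZ] can be taken arbitrarily close to $1$ under (A) or (B). I do not treat the secondary results of [GHZ] on modified penalties, other losses and other classes.

**Borrowed ideas.** Working on the oracle's blocks, where the error is monotone, is standard in isotonic regression [B]. Geometric blocking with exponential supermartingales [DR] and truncation at $\sqrt{t/\log\log t}$ [dA] are classical in proofs of the law of the iterated logarithm. Summing truncated second moments over dyadic scales follows [GHZ], and the test vectors in the lower bound are theirs. The penalty argument is the usual one [BM].

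Beyond elementary facts, we use only **Ville's inequality**: a nonnegative supermartingale with $M_0=1$ satisfies $\mathbb P(\max_tM_t>y)\le1/y$ for all $y>0$.

## 3. The upper bounds

Dividing the data by $\sigma\sqrt{\max(1,C_1)}$, we may assume that (A) or (B) holds with $\sigma=C_1=1$. In particular, $\mathbb EZ_i^2\le1$. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$, coordinatewise for vectors.

On $[1,\infty)$, the function $L$ is increasing, concave and at least $1$. Since $tL'(t)=1/\log(16t)<L(t)/2$, the ratio $L(t)/\sqrt t$ decreases. In particular, $L(t)^2\le L(1)^2t\le2t$. Define
$$
f(t)=\sqrt{tL(t)}\quad(t\ge1),\qquad f(0)=0.
$$
Then $f$ increases and $f(t)/t$ decreases. Hence $f$ is *subadditive*: $f(s+t)\le f(s)+f(t)$ for integers $s,t\ge0$.

### 3.1 An iterated-logarithm bound with a remainder

**Lemma 1.** *Let $Z_1,\dots,Z_m$ be as above. There is a random vector $\rho\in\mathbb R^m$ such that*
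$$
\sum_{i\le t}(Z_i-\rho_i)\le5f(t)\quad\text{for all }t\le m,
\qquad\text{and}\qquad \mathbb E\|\rho\|^2\le K.
$$
*The constant $K$ depends only on $\epsilon$ under (A), and is absolute under (B).*

*Proof.* Let $q$ range over the numbers $1,2,4,\dots$ not exceeding $m$. For a given $q$, put $N=\min(2q,m)$ and $b=b_q=\sqrt{q/L(q)}$, so that
$$
q/b=bL(q)=f(q).
$$
Split $Z_i=bY_i+(Z_i-b)_+$, where $Y_i=\min(Z_i/b,1)$, and set
$$
\xi=\max_{t\le N}\sum_{i\le t}(Y_i-b^{-2}),\qquad 
U=\sum_{i\le N}(Z_i-b)_+,\qquad 
\gamma_q=\max_i\mathbb E(Z_i-b)_+^2 .
$$

We have $\mathbb EY_i\le0$ and $\mathbb EY_i^2\le b^{-2}$. Since $e^y\le1+y+y^2$ for $y\le1$, it follows that $\mathbb E\exp(Y_i-b^{-2})\le1$. Ville's inequality gives $\mathbb P(\xi>x)\le e^{-x}$, and therefore
$$
\mathbb E\big(\xi-2L(q)\big)_+^2\le2e^{-2L(q)}=\frac2{\log^2(16q)}.
$$
Since $(z-b)_+\le z^2/(4b)$, we have $\mathbb EU\le f(q)$. By independence, $\operatorname{Var}U\le2q\gamma_q$. Thus, for all $t\le N$,
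$$
\sum_{i\le t}Z_i\le b\xi+\frac{2q}b+U\le5f(q)+D_q,
\qquad 
D_q:=b\big(\xi-2L(q)\big)_++|U-\mathbb EU|.
\tag{1}
$$
As $b^2\le q$, the bounds above give $\mathbb ED_q^2\le4q\big(\log^{-2}(16q)+\gamma_q\big)$.

Define $\rho$ by spreading the mass $D_q$ evenly over the $\lceil q/2\rceil$ integers in $(q/2,q]$, for each $q$. Set any remaining coordinates to zero. Given $t\le m$, choose $q$ with $q\le t<2q$. Then $\sum_{i\le t}\rho_i\ge D_q$ and $f(t)\ge f(q)$, so (1) gives the bound on partial sums. Moreover,
$$
\mathbb E\|\rho\|^2\le\sum_q\frac{2\,\mathbb ED_q^2}q\le8\sum_q\frac1{\log^2(16q)}+8\sum_q\gamma_q .
$$
The first sum on the right is at most $\sum_{\ell\ge4}(\ell\log2)^{-2}<1$. For the second, use $b_q^4=q^2/L(q)^2\ge q/2$. Under (A), we get $\gamma_q\le b_q^{-\epsilon}\le(q/2)^{-\epsilon/4}$, and these bounds form a convergent geometric series. Under (B),
$$
\sum_q\gamma_q\le\mathbb E\Big[Z_1^2\cdot\#\{\ell\ge0:2^\ell<2Z_1^4\}\Big]\le5\,\mathbb E\big[Z_1^2\log(e+Z_1^2)\big]\le5 .\qquad\square
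$$

### 3.2 Summation by parts

**Lemma 2.** *Suppose $y_1+\dots+y_t\le f(t)$ for all $t\le m$. Let $w_1\ge\dots\ge w_m\ge0$ take a constant value $w_P$ on each interval $P$ of a partition of $\{1,\dots,m\}$. Then*
$$
\langle y,w\rangle\le\sum_Pw_P\,f(|P|).
$$

*Proof.* With $w_{m+1}=0$,
$$
\langle y,w\rangle=\sum_{t=1}^m(w_t-w_{t+1})\sum_{i\le t}y_i
\le\sum_{t=1}^m(w_t-w_{t+1})f(t)
=\sum_{t=1}^mw_t\big(f(t)-f(t-1)\big).
$$
The interval $P=(s,s']$ contributes $w_P\big(f(s')-f(s)\big)$ to the last sum. By subadditivity, this is at most $w_Pf(|P|)$. $\square$

The bound depends on the lengths of the pieces and not on their positions. This is why no union bound over knots is needed.

### 3.3 The key inequality

**Proposition 3.** *Fix $\theta\in\Theta_k$. There is a random variable $R\ge0$ with $\mathbb ER^2\le(2K+1)k$ such that, simultaneously for all $j\le n$ and all $\theta'\in\Theta_j$,*
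$$
\langle Z,\theta'-\theta\rangle\le W_j\,\|\theta'-\theta\|,
\qquad W_j:=\sqrt{50\,r(\max(k,j))}+R .
$$

*Proof.* Split $\{1,\dots,n\}$ into exactly $k$ nonempty intervals, called blocks, on which $\theta$ is constant. In each block, apply Lemma 1 twice: to $Z$ read from right to left, and to $-Z$ read from left to right. Placing the remainders at their original coordinates gives vectors $\rho^+$ and $\rho^-$ in $\mathbb R^n$, respectively. Put
$$
R^2=\|\rho^+\|^2+\|\rho^-\|^2+\frac1n\Big(\sum_{i=1}^nZ_i\Big)^2 .
$$
Then $\mathbb ER^2\le2Kk+1$, and $R$ does not depend on $j$ or $\theta'$.

Let $v=\theta'-\theta$ and $\kappa=\max(k,j)$. If $\kappa=1$, then $v$ is constant, and the last term of $R^2$ gives $\langle Z,v\rangle\le R\|v\|$.

Suppose $\kappa\ge2$. Split $\{1,\dots,n\}$ into exactly $j$ nonempty intervals on which $\theta'$ is constant, and take the common refinement with the blocks. This gives $p$ intervals $P$, with $\kappa\le p\le2\kappa$, and $v$ has a constant value $v_P$ on each.

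On each block, $v$ is nondecreasing. So $v_+$ is nonincreasing when read from right to left, and $v_-$ is nonincreasing when read from left to right. Apply Lemma 2 to these two vectors, with $y=(Z-\rho^+)/5$ and $y=(-Z-\rho^-)/5$ respectively. Summing over blocks and using Cauchy–Schwarz,
$$
\begin{aligned}
\langle Z,v\rangle=\langle Z,v_+\rangle+\langle-Z,v_-\rangle
&\le5\sum_P|v_P|\sqrt{|P|\,L(|P|)}+\langle\rho^+,v_+\rangle+\langle\rho^-,v_-\rangle\\
&\le5\|v\|\Big(\sum_PL(|P|)\Big)^{1/2}+R\|v\| .
\end{aligned}
$$
Finally, $\sum_P|P|=n$, so Jensen's inequality gives
$$
\sum_PL(|P|)\le pL(n/p)\le2\kappa L(n/\kappa)=2r(\kappa).\qquad\square
$$

### 3.4 Proof of (a) and (b)

Choose $\theta\in\Theta_k$ with $\|\theta-\theta^*\|=d_k$, and apply Proposition 3 to it. Note that $k\le r(k)$, so $\mathbb ER^2\le(2K+1)r(k)$.

**(a)** Let $x=\|\hat\theta_k-\theta^*\|$. Expanding $\|X-\hat\theta_k\|^2\le\|X-\theta\|^2$ gives
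$$
x^2-d_k^2\le2\langle Z,\hat\theta_k-\theta\rangle\le2W_k(x+d_k).
$$
Hence $x\le d_k+2W_k$. Taking $L^2$ norms,
$$
(\mathbb Ex^2)^{1/2}\le d_k+2\big(\sqrt{50}+\sqrt{2K+1}\big)\sqrt{r(k)} .\qquad\square
$$

**(b)** Let $x=\|\hat\theta_{\hat k}-\theta^*\|$. Expanding $\|X-\hat\theta_{\hat k}\|^2+\tau r(\hat k)\le\|X-\theta\|^2+\tau r(k)$ gives
$$
x^2-d_k^2+\tau r(\hat k)-\tau r(k)\le2W_{\hat k}(x+d_k)\le\eta(x^2+d_k^2)+\frac2\eta W_{\hat k}^2 .
$$
We have $W_{\hat k}^2\le100\,r(\hat k)+100\,r(k)+2R^2$. If $\tau\ge(204+8K)/\eta$, the penalty $\tau r(\hat k)$ absorbs the term involving $\hat k$ on the right, leaving
$$
(1-\eta)x^2\le(1+\eta)d_k^2+\tau r(k)+\frac{200\,r(k)+4R^2}\eta .
$$
The last term has expectation at most $(204+8K)r(k)/\eta\le\tau r(k)$. $\square$

## 4. The lower bound

We use the test vectors of [GHZ]. A standard second-moment bound replaces Fano's inequality and handles all $2\le k\le n$ at once. By scaling, take $\sigma=1$. It suffices to bound the Bayes risk of some prior on $\Theta_k$.

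For $k=1$, take $\theta^*=(\mu,\dots,\mu)$ with $\mu\sim\mathcal N(0,1/n)$. The posterior variance of $\mu$ is $1/(2n)$, so the Bayes risk is $1/2$.

For $k\ge2$, put
$$
h=\lfloor k/2\rfloor\ge k/3,\qquad m=\lfloor n/h\rfloor\ge2,\qquad J=1+\lfloor\log_2m\rfloor\ge2,\qquad a=\sqrt{\tfrac12\log J}.
$$

**The prior.** Split $\{1,\dots,n\}$ into $h$ consecutive blocks, each of length at least $m$. Within a block, for $0\le\ell<J$, let $u_\ell$ equal $a2^{-\ell/2}$ on the last $2^\ell$ coordinates and $0$ elsewhere. Then $\|u_\ell\|=a$, and for $\ell\ne\ell'$,
$$
\|u_\ell-u_{\ell'}\|^2=2a^2\big(1-2^{-|\ell-\ell'|/2}\big)\ge a^2/2. \tag{2}
$$
On the $i$th block, let $\theta^*$ equal $u_{\ell_i}$ plus the constant $ia$, where $\ell_1,\dots,\ell_h$ are independent and uniform on $\{0,\dots,J-1\}$. The entries of each $u_\ell$ lie in $[0,a]$, so $\theta^*$ is nondecreasing. It takes at most $2h\le k$ values.

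The blocks are independent, so the posterior mean on a block depends only on that block's data. The Bayes risk is therefore the sum of the Bayes risks of the blocks.

**One block.** Subtract the known constant $ia$. Given an estimator $\hat u$ of $u_{\ell_i}$, let $u_{\hat\ell}$ be a test vector nearest to $\hat u$. Let $\Lambda_\ell$ be the density of $\mathcal N(u_\ell,I)$ with respect to $\mathcal N(0,I)$, and let $\mathbb E_0$ denote expectation under the latter. Since $\mathbb E_0\Lambda_\ell^2=e^{a^2}=\sqrt J$,
$$
\mathbb P(\hat\ell=\ell_i)=\frac1J\,\mathbb E_0\Lambda_{\hat\ell}\le\frac1J\Big(\sum_\ell\mathbb E_0\Lambda_\ell^2\Big)^{1/2}=J^{-1/4}\le2^{-1/4}<\frac67 .
$$
When $\hat\ell\ne\ell_i$, the triangle inequality and (2) give $\|\hat u-u_{\ell_i}\|^2\ge a^2/8$. Each block thus has Bayes risk at least $a^2/56=(\log J)/112$.

**Summing.** Since $2^J\ge m+1>n/h\ge2n/k$ and $J\ge2$,
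$$
\log(16n/k)\le(J+3)\log2\le J^2 .
$$
Hence $\log J\ge L(n/k)/2$, and the total Bayes risk is at least
$$
\frac{h\log J}{112}\ge\frac{kL(n/k)}{672}.
$$
This proves (c). $\square$
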